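\documentclass[11pt]{amsart}

\usepackage{mathrsfs,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}
\newcommand{\cF}{\mathscr F}
\newcommand{\cH}{\mathscr H}
\newcommand{\cM}{\mathscr M}
\newcommand{\cT}{\mathscr T}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mN}{\mathbb N}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mR}{\mathbb R}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gB}{\mathfrak B}
\newcommand{\gM}{\mathfrak M}
\newcommand{\bK}{\mathbf K}
\newcommand{\tU}{\tilde U}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
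\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\title{On $K_0$ of hom-finite categories without the Max-condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the split Grothendieck group of an arbitrary hom-finite additive category with split idempotents over a noetherian ring of dimension at most one. It is the direct sum of an id\`ele class group and a free group with a basis of indecomposable objects. Drozd obtained such a description over Dedekind rings under his Max-condition. The splitting holds over every commutative ring, while a basis of objects need not exist in dimension three. Over $\mZ$, every torsion abelian group occurs as the class group. We also compute the class group of a triangulated category in terms of a silting subcategory, and deduce an equivariant version of Freyd's theorem on the stable homotopy category.
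\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\cA$ be an additive category with split idempotents whose groups of morphisms are finitely generated modules over a commutative ring $R$. We study its Grothendieck group $K_0(\cA)$ with respect to direct sums. This group maps onto the Grothendieck group $K_0(G\cA)$ of genera, that is, of local isomorphism classes. We call the kernel the \emph{class group} $\Cl(\cA)$.

Freyd \cite{fr} proved that $K_0$ of the stable homotopy category of polyhedra is free. Drozd \cite{dr} extended his description to categories over a Dedekind domain with field of fractions $Q$ that satisfy the \emph{Max-condition}: every indecomposable object $W$ of the rational category $Q\cA$ comes from an object of $\cA$ whose endomorphism ring, modulo the nilradical, is a maximal order $\De_W$. He showed \cite[4.5--4.7]{dr} that then $K_0(G\cA)$ has a basis of indecomposable objects and
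\[
 K_0(\cA)\simeq K_0(G\cA)\oplus\Cl(\cA),\qquad \Cl(\cA)\simeq{\bigoplus}_W\Cl(\De_W).
\]
The Max-condition fails in natural examples, such as projective modules over integral group rings, perfect complexes over them, and equivariant spectra.

Here we remove this condition and enlarge the class of base rings. Over \emph{any} commutative ring, $K_0(G\cA)$ is free, so the first isomorphism always holds (Theorem~\ref{split}). If $R$ is noetherian of dimension at most one, or semilocal, then $K_0(G\cA)$ has a basis of indecomposable objects (Theorem~\ref{basis}). This is false over $\mR[x,y,z]$ (Example~\ref{three}). We do not know whether it is true in dimension two.

In dimension at most one, the second isomorphism is replaced by an exact sequence
\[
 \tU\longrightarrow{\bigoplus}_\gm\tU_\gm/U_\gm\longrightarrow\Cl(\cA)\longrightarrow{\bigoplus}_W\Cl(\De_W)\longrightarrow0
\]
(Theorem~\ref{class}). The group $U_\gm$ consists of the determinants of local automorphisms, and $\tU_\gm$ of the determinants of those rational automorphisms that are integral at $\gm$. The Max-condition makes these groups equal. Without it, the correction term can be any torsion abelian group, even if $R$ and all $\De_W$ are equal to $\mZ$ (Theorem~\ref{real}). Nevertheless, we determine it for every triangulated category with a silting subcategory (Theorem~\ref{silt}). As an application we calculate $K_0$ of the category of compact $\Ga$-spectra for a finite group $\Ga$. It is free if and only if the integral group rings of all groups $N_\Ga(H)/H$ have trivial class groups (Theorem~\ref{equiv}).

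We follow \cite{dr} in reducing questions on finitely many objects to projective modules. The patching arguments of Section~\ref{genera} are standard for modules, see \cite{lo}. For a single order, the id\`ele formula for the class group is classical, see \cite{fro} and \cite[\S49]{cr}, and we derive it from the localization sequence of Bass. Theorem~\ref{split} rests on a theorem of N\"obeling \cite{no}. The induction on faces in Theorem~\ref{basis} is an infinite rank version of the fact that a Hilbert basis of a cone contains a basis of the lattice \cite{gs}. The use of $X\oplus X[1]$ in Section~\ref{tri} is suggested by Thomason's work on dense subcategories \cite{th}.

\section{Generalities}\label{general}

Throughout, $R$ is a commutative ring and categories are essentially small. We mostly keep the terminology of \cite{dr}. An additive category is \emph{fully additive} if its idempotents split. An $R$-linear category is \emph{hom-finite} if its modules of morphisms are finitely generated. The letter $\cA$ always denotes a fully additive hom-finite $R$-category. By $K_0(\cA)$ we mean the group completion of the monoid of isomorphism classes under $\oplus$, even when $\cA$ is triangulated.

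We write $A\mid B$ if $A$ is isomorphic to a direct summand of $B$, and $\ind\cA$ for the set of isomorphism classes of indecomposable objects. The symbol $\add$ stands for the closure under finite direct sums and summands, and also for the fully additive hull of a preadditive category. For an object $C$, the functor $\cA(C,-)$ identifies $\add C$ with the category $\proj\La$ of finitely generated projective right modules over $\La=\End C$ \cite[Lemma~1.1]{dr}.

For a commutative $R$-algebra $R'$ put $R'\cA=\add(R'\otimes_R\cA)$, and let $R'A$ be the image of an object $A$. If $R'$ is artinian, $R'\cA$ is a Krull--Schmidt category. If $R'$ is $R[1/s]$, $R_\gm$ or $R/\gm$, where $\gm\in\max R$, we write $\cA[1/s]$, $\cA_\gm$ or $\cA(\gm)$, and similarly for objects. Finitely many objects, morphisms and equations over a localization of $R$ are always defined after inverting a single element.

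Let $I_\gm=\ind\cA(\gm)$ and let $I$ be the disjoint union of the sets $I_\gm$. The multiplicities of the indecomposable summands of the objects $A(\gm)$ form a function $\mu(A)\colon I\to\mN=\{0,1,\dots\}$, which is additive in $A$.

\begin{lem}\label{mult}
\begin{enumerate}
\item The function $\mu(A)$ is bounded and has finite support on each $I_\gm$.
\item $A_\gm\mid B_\gm$ if and only if $\mu(A)\le\mu(B)$ on $I_\gm$, and $A_\gm\simeq B_\gm$ if and only if equality holds on $I_\gm$. If $R$ is semilocal, then $A\mid B$ if and only if $\mu(A)\le\mu(B)$, and $A\simeq B$ if and only if $\mu(A)=\mu(B)$.
\item The set of those $\gm$ for which $\mu(A)\le\mu(B)$ on $I_\gm$ is open in $\max R$. If it is all of $\max R$, then $A\in\add B$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If the $R$-module $\End A$ has $n$ generators, then $\dim\End A(\gm)\le n$. So $A(\gm)$ has at most $n$ indecomposable summands.

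(2) Suppose that $A(\gm)\mid B(\gm)$. Then there are $\alpha\colon A\to B$ and $\beta\colon B\to A$ with $\beta\alpha\equiv1\pmod\gm$. By Nakayama's lemma $\beta\alpha$ is invertible in $\End A_\gm$. If $A(\gm)\simeq B(\gm)$, we can also arrange that $\alpha\beta\equiv1$. In the semilocal case, choose $\alpha$ and $\beta$ for all $\gm$ at once by the Chinese remainder theorem. The converse implications are clear.

(3) Clearing denominators, we see that $A_\gm\mid B_\gm$ if and only if $s1_A$ factors through $B$ for some $s\notin\gm$. This condition is open. If it holds everywhere, such elements $s$ generate the unit ideal, so $1_A$ factors through some $B^n$.
\end{proof}

In particular, direct sum cancellation holds in every $\cA_\gm$.

\begin{defin}
Objects $A,B$ are \emph{of the same genus} if $A_\gm\simeq B_\gm$ for all $\gm\in\max R$. Let $G\cA$ be the monoid of genera and $K_0(G\cA)$ its group completion. The \emph{class group} of $\cA$ is
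\[
 \Cl(\cA)=\Ker\bigl(K_0(\cA)\to K_0(G\cA)\bigr).
\]
\end{defin}

By Lemma~\ref{mult}, $\mu$ identifies $G\cA$ with a submonoid of $\mN^I$, and $K_0(G\cA)$ with the subgroup of $\mZ^I$ that it generates. So $\Cl(\cA)$ consists of the differences $[A]-[B]$ of objects of the same genus. It is also the kernel of $K_0(\cA)\to\prod_\gm K_0(\cA_\gm)$.

\begin{thm}\label{split}
Over any commutative ring $R$, the group $K_0(G\cA)$ is free. Hence $K_0(\cA)\simeq\Cl(\cA)\oplus K_0(G\cA)$.
\end{thm}

\begin{proof}
N\"obeling's theorem \cite{no} states that the group of all bounded functions from a set to $\mZ$ is free. By Lemma~\ref{mult}\,(1), $K_0(G\cA)$ is a subgroup of such a group.
\end{proof}

\section{Localization and genera}\label{genera}

In this section $R$ is noetherian of Krull dimension at most one. Its non-maximal primes are minimal, so there are finitely many of them. Let $S$ be the complement of their union, and put $Q=S^{-1}R$ and $Q_\gm=S^{-1}R_\gm$. The ring $Q$ is the product of the artinian local rings $R_\gq$, where $\gq$ runs through the non-maximal primes. The ring $Q_\gm$ is the product of those $R_\gq$ with $\gq\subset\gm$. Every maximal ideal meets $S$, and $R/sR$ is artinian for $s\in S$. If $R$ is a one-dimensional domain, then $Q=Q_\gm$ is its field of fractions.

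\begin{lem}\label{patch}
Let $s\in S$, let $\gm_1,\dots,\gm_r$ be all the primes containing $s$, and let $N\in\cA[1/s]$ and $M_i\in\cA_{\gm_i}$ satisfy $QM_i\simeq Q_{\gm_i}N$. Then there is $A\in\cA$ such that $A[1/s]\simeq N$ and $A_{\gm_i}\simeq M_i$ for all $i$.
\end{lem}

\begin{proof}
We may assume that $\cA=\proj\La$ for a finite $R$-algebra $\La$. Write $D(t)$ and $V(t)$ for the open and the closed subset of $\Spec R$ defined by $t$. Choose $t_i\notin\gm_i$ and $s_i\in S$ such that $M_i$ is defined over $R[1/t_i]$ and the given isomorphism is defined over $R[1/t_iss_i]$. Since $V(ss_i)$ is a finite set of closed points, the set
\[
 X_i=D(t_i)\setminus\bigl(V(ss_i)\setminus\{\gm_i\}\bigr)
\]
is open. We have $X_i\cap D(s)=D(t_iss_i)$, and $X_i\cap X_j\subseteq D(s)$ for $i\ne j$. Glue the sheaf $M_i$ on $X_i$ to the sheaf $N$ on $D(s)$ by the given isomorphism. The result is a finitely generated $\La$-module with the required localizations. They are projective, so the module is projective.
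\end{proof}

The next lemma is a form of Roiter's divisibility theorem, compare \cite[Theorem~2.6]{dr}.

\begin{lem}\label{sat}
If $\mu(A)\le\mu(B)$, then $\mu(B)-\mu(A)=\mu(C)$ for some $C\in\cA$.
\end{lem}

\begin{proof}
We have $A_\gm\mid B_\gm$ for all $\gm$, hence $QA\mid QB$. So $B[1/s]\simeq A[1/s]\oplus N$ for some $s\in S$. For every $\gm_i\ni s$ write $B_{\gm_i}\simeq A_{\gm_i}\oplus M_i$. Then $QM_i\simeq Q_{\gm_i}N$ by the Krull--Schmidt theorem, and Lemma~\ref{patch} gives $C$.
\end{proof}

\begin{lem}\label{rank}
For every object $C$, the functions $\mu(A)$ with $A\in\add C$ generate a group of finite rank.
\end{lem}

\begin{proof}
Factoring out a nilpotent ideal does not affect isomorphism classes of projective modules, globally or locally. So we may assume that $\add C=\proj\La$ with $\La$ semiprime. Then $Q\La$ is semisimple, that is, a product of Azumaya algebras over fields. Hence, for some $s\in S$, the ring $\La[1/s]$ is a product of finitely many Azumaya algebras $\La_j$ over domains $Z_j$ that are finite over $R[1/s]$.

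Let $P$ be a finitely generated projective $\La_j$-module and let $\gn\in\max Z_j$. Then $P/\gn P$ is a module over a simple algebra, and its dimension is the rank of $P$ over $Z_j$. Therefore the ranks over the $Z_j$ determine a projective $\La$-module locally at every $\gm\not\ni s$. Only finitely many $\gm$ contain $s$, and each of them contributes finitely many multiplicities. So $\mu$ is determined on $\add C$ by finitely many additive integer invariants.
\end{proof}

Patching also describes the group $K_0(G\cA)$ in local terms.

\begin{prop}\label{local}
Let $\rho_\gm\colon K_0(\cA_\gm)\to K_0(Q_\gm\cA)$ be the natural map. Let $\Theta$ consist of the elements of $K_0(Q\cA)$ whose image in $K_0(Q_\gm\cA)$ lies in $\im\rho_\gm$ for every $\gm$. There is a split exact sequence
\[
 0\longrightarrow{\bigoplus}_\gm\Ker\rho_\gm\longrightarrow K_0(G\cA)\longrightarrow\Theta\longrightarrow0.
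\]
\end{prop}

\begin{proof}
If $QA\simeq QB$, then $A_\gm\simeq B_\gm$ for almost all $\gm$. So the kernel of the natural map $K_0(G\cA)\to\Theta$ embeds in $\bigoplus_\gm\Ker\rho_\gm$. An element of $\Ker\rho_\gm$ can be written as $[M]-[B_\gm]$ with $B\in\cA$ and $QM\simeq Q_\gm B$. By Lemma~\ref{patch} there is $A$ with $A_\gm\simeq M$ and $A_\gn\simeq B_\gn$ for $\gn\ne\gm$. Hence the embedding is onto.

An element of $\Theta$ has the form $[QN]-[QB]$ with $N\in\cA[1/s]$, $s\in S$ and $B\in\cA$. By the definition of $\Theta$, there is $E\in\cA$ such that $Q_\gm N\oplus Q_\gm E$ comes from $\cA_\gm$ for each of the finitely many $\gm\ni s$. Lemma~\ref{patch} gives $A$ with $QA\simeq QN\oplus QE$, which proves surjectivity. The sequence splits because $\Theta$ is a subgroup of the free group $K_0(Q\cA)$.
\end{proof}

\section{$K_0$, the free part}\label{free}

\begin{thm}\label{basis}
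Let $R$ be noetherian of dimension at most one, or semilocal. Then there is a set $\gB\subseteq\ind\cA$ whose genera form a basis of $K_0(G\cA)$. Consequently,
\[
 K_0(\cA)=\Cl(\cA)\oplus\bigoplus_{B\in\gB}\mZ[B].
\]
In the semilocal case $\Cl(\cA)=0$.
\end{thm}

Note that the basis is not canonical, whereas Drozd's basis under the Max-condition is explicit.

\begin{proof}
If $R$ is semilocal, the last assertion and the conclusions of Lemmas~\ref{sat} and~\ref{rank} follow from Lemma~\ref{mult}. In both cases every object is a finite sum of indecomposable ones, because $\End A$ is noetherian or $\mu(A)$ has finite support.

Put $M=G\cA\subseteq\mN^I$ and $L=K_0(G\cA)\subseteq\mZ^I$. Lemma~\ref{sat} says that $M=L\cap\mN^I$. A \emph{face} is a submonoid $F\subseteq M$ such that $x,y\in M$ and $x+y\in F$ imply $x,y\in F$. Write $\mZ F$ for the subgroup it generates. By Zorn's lemma there is a maximal pair $(F,\gB)$, where $F$ is a face and $\gB\subseteq\ind\cA$ is mapped by $\mu$ bijectively onto a basis of $\mZ F$. Suppose that $F\ne M$. We shall enlarge this pair.

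Let $J\subseteq I$ be the set of points at which all elements of $F$ vanish, and let $\bar z$ denote the restriction of $z\in L$ to $J$.

\smallskip
\emph{Step 1. If $z\in L$ and $\bar z\ge0$, then $z+f\in M$ for some $f\in F$.}
For a given $\gm$, the function $z$ is negative at finitely many points of $I_\gm$, none of which lies in $J$. So $z+f_\gm\ge0$ on $I_\gm$ for some $f_\gm\in F$. By Lemma~\ref{mult}\,(3), this inequality also holds on $I_\gn$ for all $\gn$ in a neighbourhood of $\gm$. As $\max R$ is quasi-compact, a finite sum $f$ of the elements $f_\gm$ satisfies $z+f\ge0$. Thus $z+f\in M$.

If $x\in M$ and $\bar x=0$, we can apply this to $-x$ and obtain $x\in F$. It follows, again by Step~1, that the kernel of the map $z\mapsto\bar z$ on $L$ is $\mZ F$.

\smallskip
\emph{Step 2.} For $x\in M\setminus F$, the set
\[
 F_x=\{\,y\in M\mid\supp\bar y\subseteq\supp\bar x\,\}
\]
is a face containing $F$ and $x$. Let $L_x\subseteq\mZ^J$ be the group generated by the restrictions of its elements. \emph{We claim that $L_x$ has finite rank.}

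Let $\cF$ consist of the objects $E$ with $\mu(E)\in F$. Put $\cB=\add(\cA/\cF)$, where $\cA/\cF$ is the quotient by the morphisms that factor through objects of $\cF$. This category is hom-finite. The category $\cB(\gm)$ is the quotient of the Krull--Schmidt category $\cA(\gm)$ by the morphisms that factor through the objects $E(\gm)$, $E\in\cF$. In this quotient the summands of the objects $E(\gm)$ vanish, and the other indecomposable objects remain indecomposable and pairwise non-isomorphic. So the multiplicity function of $A$ as an object of $\cB$ is $\overline{\mu(A)}$.

Let $x=\mu(X)$ and $y=\mu(Y)\in F_x$. As $y$ is bounded, $\bar y\le n\bar x$ for some $n$. By Lemma~\ref{mult}\,(3), $Y\in\add X$ in $\cB$. The claim now follows from Lemma~\ref{rank} applied to $\cB$.

\smallskip
\emph{Step 3.} Choose $x\in M\setminus F$ such that the rank of $L_x$ is minimal. \emph{Then this rank is one.} Indeed, let $y\in F_x\setminus F$. The ratios $x(i)/y(i)$, $i\in\supp\bar y$, take finitely many values. Let $a/b$ be the least of them, attained at $i_0$. By Step~1, $x'=bx-ay+f$ lies in $M$ for some $f\in F$, and clearly $x'\in F_x$. If $\bar x'\ne0$, then $L_{x'}\subseteq L_x$. Evaluation at $i_0$ is zero on $L_{x'}$ but not on $L_x$, which contradicts minimality. So $b\bar x=a\bar y$.

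\smallskip
A subgroup of rank one in $\mZ^J$ is cyclic, since it embeds in $\mZ$ by a suitable evaluation. Thus $L_x=\mZ\bar z$ with $z\in L$ and $\bar z\ge0$. By Step~1 we may assume that $z=\mu(B)$ for an object $B$, and then $z\in F_x$. The indecomposable summands of $B$ give non-negative multiples of $\bar z$ whose sum is $\bar z$. So one of them, $B_0$, gives $\bar z$ itself. By Step~1, $\mZ F_x=\mZ F\oplus\mZ\mu(B_0)$. The pair $(F_x,\gB\cup\{B_0\})$ contradicts maximality.
\end{proof}

Some restriction on $R$ is necessary. A related phenomenon, for Azumaya algebras in dimension six, was found by Antieau and Williams \cite{aw}.

\begin{exam}\label{three}
Let $R=\mR[x,y,z]$ and $\bar R=R/(x^2+y^2+z^2-1)$. Let $T$ be the kernel of $(x,y,z)\colon\bar R^3\to\bar R$, the tangent module of the sphere. Define $\cA$ to be the category of triples $(E,V,\varphi)$, where $E\in\proj R$, $V\in\proj\bar R$, and
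\[
 \varphi\colon\bar R\otimes_RE\xrightarrow{\ \sim\ }T\otimes_{\bar R}V.
\]
Morphisms are pairs of homomorphisms compatible with $\varphi$. This category is fully additive and hom-finite.

If $V$ has rank $n$, then $E$ has rank $2n$. The number $n$ determines the genus. Indeed, locally $E$ and $V$ are free, and the map $\GL_{2n}(R_\gm)\to\GL_{2n}(\bar R_\gm)$ is surjective.

Every $n\ge2$ occurs. For $T^n$ is stably free of rank $2n>\dim\bar R$, hence free by Bass's cancellation theorem \cite[Ch.~IV, \S3]{bass}. On the other hand, $n=1$ does not occur. Vector bundles on $\mR^3$ and real line bundles on $S^2$ are topologically trivial, so such a triple would trivialize the tangent bundle of $S^2$.

Thus $G\cA=\{0,2,3,4,\dots\}$ and $K_0(G\cA)=\mZ$. This group has no basis consisting of classes of objects, indecomposable or not.
\end{exam}

\section{$K_0$, the class group}\label{cl}

From now on $R$ is noetherian of dimension at most one, and we use the notation of Section~\ref{genera}. For $W\in\ind Q\cA$, let $D_W$ be the residue skewfield of the artinian local ring $\End W$. It is finite dimensional over the field of fractions of $R/\gq$ for a non-maximal prime $\gq$. The integral closure $C_W$ of $R/\gq$ in the centre of $D_W$ is a Dedekind domain, by the Krull--Akizuki theorem. We fix a maximal $C_W$-order $\De_W$ in $D_W$. It exists because $D_W$ is central over the field of fractions of $C_W$, but it need not be finite over $R$. Its class group is $\Cl(\De_W)=\Ker(K_0(\De_W)\to K_0(D_W))$.

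Put $\bK=\bigoplus_WK_1(D_W)$, written additively. An automorphism $u$ of $\bigoplus_WW^{n_W}$ induces matrices $u_W\in\GL_{n_W}(D_W)$ modulo the radical. Their Dieudonn\'e determinants form an element $\det u\in\bK$. The determinant is additive on products and direct sums, and is invariant under conjugation. It vanishes on unipotent automorphisms, so it is additive on block triangular ones. The category $Q_\gm\cA$ is a direct factor of $Q\cA$, and we denote by $\bK_\gm$ the corresponding summand of $\bK$.

\begin{defin}
An automorphism $u$ in $Q_\gm\cA$ is \emph{integral} if $u$ and $u^{-1}$ are integral over $R_\gm$. Equivalently, $f(u)=0$ for a monic $f\in R_\gm[t]$ with $f(0)\in R_\gm^\times$. We introduce the following groups.
\begin{itemize}
\item $U_\gm\subseteq\bK_\gm$ consists of the determinants of automorphisms that come from automorphisms in $\cA_\gm$.
\item $\tU_\gm\subseteq\bK_\gm$ consists of the determinants of integral automorphisms.
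\item $\tU\subseteq\bK$ consists of the elements whose projection to $\bK_\gm$ lies in $\tU_\gm$ for every $\gm$.
\end{itemize}
\end{defin}

To see the equivalence, suppose that $g(u)=h(u)=0$, where $g$ is monic and $h(0)=1$, and take $f=t^Ng+h$ with $N$ large. The three sets are groups, as one sees by taking direct sums and inverses, and $U_\gm\subseteq\tU_\gm$. The projections of a given element of $\bK$ lie in $U_\gm$ for almost all $\gm$.

\begin{thm}\label{class}
\begin{enumerate}
\item $\Cl(\cA)\simeq\Cok\bigl(\bK\to\bigoplus_\gm\bK_\gm/U_\gm\bigr)$.
\item There is an exact sequence
\[
 \tU\longrightarrow{\bigoplus}_\gm\tU_\gm/U_\gm\longrightarrow\Cl(\cA)\longrightarrow\bigoplus_{W\in\ind Q\cA}\Cl(\De_W)\longrightarrow0.
\]
\end{enumerate}
Both are natural with respect to inclusions of full subcategories.
\end{thm}

We denote the kernel of $\Cl(\cA)\to\bigoplus_W\Cl(\De_W)$ by $\Cl_0(\cA)$. The proof begins with the case of a ring.

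\begin{lem}\label{ring}
Let $\La$ be a noetherian $R$-algebra without $S$-torsion. Then the kernel of $K_0(\La)\to\prod_\gm K_0(\La_\gm)$ is isomorphic to
\[
 \Cok\Bigl(K_1(Q\La)\to{\bigoplus}_\gm K_1(Q\La_\gm)/\im K_1(\La_\gm)\Bigr).
\]
The isomorphism commutes with $R$-linear functors $\proj\La\to\proj\La'$ between such algebras.
\end{lem}

\begin{proof}
Let $\cM$ be the exact category of finitely generated $S$-torsion $\La$-modules of projective dimension at most one. The localization sequence of Bass (\cite[Ch.~IX, \S6]{bass}, \cite[III.3.2]{we}) is the exact sequence
\[
 K_1(\La)\to K_1(Q\La)\xrightarrow{\ \partial\ }K_0(\cM)\to K_0(\La)\to K_0(Q\La).
\]
Here $\partial[\gamma]=[\Cok\gamma]$ for a matrix $\gamma$ over $\La$ that is invertible over $Q\La$. Let $\cM_\gm$ and $\partial_\gm$ be defined in the same way for $\La_\gm$. A module from $\cM$ is a module over an artinian ring $R/sR$, so it is the direct sum of its localizations. Projective dimension can be tested locally. Hence $K_0(\cM)=\bigoplus_\gm K_0(\cM_\gm)$ and $\partial=(\partial_\gm)$.

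An element of our kernel vanishes in $K_0(Q\La)$, so it comes from some $(\tau_\gm)\in K_0(\cM)$. The image of $(\tau_\gm)$ vanishes in $K_0(\La_\gm)$ exactly when $\tau_\gm$ lies in $\im\partial_\gm\simeq K_1(Q\La_\gm)/\im K_1(\La_\gm)$. So the kernel is $(\bigoplus_\gm\im\partial_\gm)/\im\partial$, as required.

The isomorphism has the following description. Let $\varphi\colon P'\to P$ be a map in $\proj\La$ that is invertible over $Q$ and at all $\gn\ne\gm$. Let $\theta\colon P_\gm\to P'_\gm$ be an isomorphism. Then the class of $\varphi\theta$ in the $\gm$-th summand corresponds to $[P]-[P']$. Such classes generate the cokernel: for a matrix $\gamma$ over $\La_\gm$ that is invertible over $Q\La_\gm$, take $P=\La^n$ and $P'=\Ker(P\to\Cok\gamma)$. This description is preserved by $R$-linear functors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
(1) First let $\cA=\add C$. Projective modules and their automorphisms lift modulo nilpotent ideals, also after localization. So no group in the statement changes if we replace $\End C$ by its quotient by the nilradical. The $S$-torsion ideal of this semiprime ring has finite length. It is therefore a semisimple direct factor (compare \cite[Lemma~1.5]{dr}), which contributes nothing to either side. Let $\La_C$ be the complementary factor. It has no $S$-torsion, and $Q\La_C$ is semisimple. We have $\bK=K_1(Q\La_C)$ and $U_\gm=\im K_1((\La_C)_\gm)$, so Lemma~\ref{ring} applies.

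If $C\mid C'$, then $\La_C=e\La_{C'}e$ for an idempotent $e$, and the two isomorphisms are compatible by Lemma~\ref{ring}. In general $\cA$ is the directed union of the subcategories $\add C$, and both sides of (1) commute with this union. This proves (1) and its naturality.

(2) We claim that
\begin{equation}\label{units}
 \tU_\gm={\bigoplus}_W\im\bigl(K_1((\De_W)_\gm)\to K_1((D_W)_\gm)\bigr).
\end{equation}
Fix $W$ with $(D_W)_\gm\ne0$, and put $D=D_W$ and $\De=(\De_W)_\gm$. The ring $\De$ is a maximal order over a semilocal Dedekind domain. It is hereditary, and its finitely generated projective modules are determined by their rank; see \cite[\S\S18, 21]{re} and Lemma~\ref{mult}\,(2).

If $u$ is integral, then $R_\gm[u_W,u_W^{-1}]\De^n\subset D^n$ is a full right $\De$-lattice, hence free, and $u_W$ is an automorphism of it. So $\det u_W$ comes from $K_1(\De)$. Conversely, a matrix in $\GL_n(\De)$ and its inverse are integral over $(C_W)_\gm$, hence over $R_\gm$. Any lift of it to $\End W^n$ is an integral automorphism, because the radical is nilpotent. This proves \eqref{units}.

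Since $K_0(\De)\to K_0(D)$ is injective, Lemma~\ref{ring} for the algebras $\De_W$ now gives
\[
 \Cok\Bigl(\bK\to{\bigoplus}_\gm\bK_\gm/\tU_\gm\Bigr)\simeq{\bigoplus}_W\Cl(\De_W).
\]
The required sequence is part of the kernel--cokernel sequence of the composition $\bK\to\bigoplus_\gm\bK_\gm/U_\gm\to\bigoplus_\gm\bK_\gm/\tU_\gm$.
\end{proof}

\begin{cor}\label{max}
If $U_\gm=\tU_\gm$ for all $\gm$, then $\Cl(\cA)\simeq\bigoplus_W\Cl(\De_W)$. This is the case if $R$ is a Dedekind domain and $\cA$ satisfies the Max-condition.
\end{cor}

\begin{proof}
Let $QA\simeq W$, and suppose that $\End A$ modulo its nilradical is a maximal $R$-order. This order contains $C_W$, so it can be taken for $\De_W$. Matrices in $\GL_n((\De_W)_\gm)$ lift to automorphisms of $A_\gm^n$. Now use \eqref{units}.
\end{proof}

The second case of the corollary is \cite[Theorem~4.7]{dr}.

\subsection{Arithmetic case}

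For $R=\mZ$ we can say exactly which class groups occur.

\begin{thm}\label{real}
Let $R=\mZ$.
\begin{enumerate}
\item $\Cl(\cA)$ is the torsion subgroup of $K_0(\cA)$.
\item For every torsion abelian group $T$ there is a category $\cA$ with $\Cl(\cA)\simeq T$ and $\De_W=\mZ$ for all $W$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The group $\Cl(\cA)$ is the direct limit of the class groups of the $\mZ$-orders $\La_C$. These are finite by the Jordan--Zassenhaus theorem \cite[\S\S39, 49]{cr}. The quotient $K_0(G\cA)$ is free.

(2) Taking direct sums of categories, we may assume that $T$ is a $p$-group. Let $t_i$ $(i\in\Omega)$ be generators of $T$, let $o_i$ be their orders, and put $n_i=p^2o_i$. Let $\Pi$ be the set of non-zero vectors $m\in\mN^{(\Omega)}$ with $\sum m_it_i=0$. It generates all relations between the $t_i$, because it contains $o_i$ times the $i$-th basis vector for every $i$.

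Introduce an object $X_m$ for each $m\in\Pi$. The morphisms $X_m\to X_{m'}$ form the subgroup
\[
 {\bigoplus}_in_i\Mat(m'_i\times m_i,\mZ)\subseteq{\bigoplus}_i\Mat(m'_i\times m_i,\mZ),
\]
to which we add $\mZ\cdot1$ if $m=m'$. They are composed componentwise. Let $\cA$ be the fully additive hull of this category. Then $Q\cA$ is the category of finite dimensional $\Omega$-graded $\mQ$-vector spaces. Hence $\De_W=\mZ$ for all $W$. In multiplicative notation,
\[
 \tU_q=(\mZ_{(q)}^\times)^{(\Omega)},\qquad\tU=\{\pm1\}^{(\Omega)},\qquad U_q=\tU_q\ \text{ for }q\ne p.
\]

Consider an automorphism of $\bigoplus_mX_m^{r_m}$ in $\cA_p$. There are matrices $g_m\in\Mat(r_m\times r_m,\mZ_{(p)})$ such that, for every $i$, its $i$-th component is congruent modulo $n_i$ to a block diagonal matrix with $m_i$ copies of each $g_m$. The determinant of this component is congruent to $\prod_m(\det g_m)^{m_i}$. In particular, all $\det g_m$ are units. So $U_p$ is contained in the group generated by the vectors $(u^{m_i})_i$, where $u\in\mZ_{(p)}^\times$ and $m\in\Pi$, and by the subgroups $1+n_i\mZ_{(p)}$ in the $i$-th coordinates. Scalar and diagonal automorphisms of the objects $X_m$ show that $U_p$ equals this group.

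Let $\hat\mZ_p$ be the ring of $p$-adic integers. Every element of $1+n_i\hat\mZ_p$ is an $o_i$-th power in $\hat\mZ_p^\times$. Therefore
\[
 \tU_p/U_p\simeq\Bigl({\bigoplus}_i(\mZ/n_i)^\times\Bigr)\Big/\bigl\langle(u^{m_i})_i\bigr\rangle\simeq\hat\mZ_p^\times\otimes T.
\]
By Theorem~\ref{class}, $\Cl(\cA)\simeq(\hat\mZ_p^\times/\{\pm1\})\otimes T$. The first factor is the product of $\hat\mZ_p$ and a finite group of order prime to $p$. Hence $\Cl(\cA)\simeq T$.
\end{proof}

\section{$K_0$, triangulated case}\label{tri}

Let $\cT$ be a fully additive hom-finite triangulated $R$-category with $R$-linear shift. A full subcategory $\cH=\add\cH$ is \emph{silting} if $\cT(P,P'[n])=0$ for all $P,P'\in\cH$ and $n>0$, and $\cH$ generates $\cT$ as a thick subcategory. We fix such a subcategory. Write $*$ for the extension product of subcategories. We use the following known facts.
\begin{itemize}
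\item The subcategories $\cT_{[a,b]}=\cH[a]*\cH[a+1]*\dots*\cH[b]$ are closed under extensions, and $\cT$ is their union \cite[Proposition~2.8]{iy}.
\item $K_0(\cH)$ maps isomorphically onto the quotient of $K_0(\cT)$ by the relations given by exact triangles \cite[Theorem~5.3.1]{bo}. In particular, $K_0(\cH)\to K_0(\cT)$ is split injective.
\end{itemize}

\begin{thm}\label{silt}
The map $\Cl_0(\cH)\to\Cl_0(\cT)$ is an isomorphism, and
\[
 \Cl(\cT)\simeq\Cl(\cH)\oplus\bigoplus_{W\in\ind Q\cT\setminus\ind Q\cH}\Cl(\De_W).
\]
\end{thm}

Thus the formula of Corollary~\ref{max} remains valid for all indecomposable objects outside $Q\cH$, although they need not come from $\cT$.

For the proof, fix $\gm$ and put $\cT'=R_\gm\otimes\cT$ and $\cT''=Q_\gm\otimes\cT$. These categories have the same objects as $\cT$. They are the Verdier localizations at the morphisms $s1_X$, where $s$ runs through the inverted elements of $R$. So they are triangulated, and the functors $\cT\to\cT'\to\cT''$ are exact (compare \cite[Theorem~3.6]{bal}). An automorphism in $\cT''$ is called \emph{liftable} if it is conjugate, by an isomorphism of $\cT''$, to the image of an automorphism in $\cT'$. The determinant of a liftable automorphism lies in $U_\gm=U_\gm(\cT)$.

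\begin{lem}\label{cone}
Let $X_1\xrightarrow{\varphi}X_2\xrightarrow{\psi}X_3\xrightarrow{\delta}X_1[1]$ be an exact triangle in $\cT''$, and let $u_1,u_2$ be automorphisms with $\varphi u_1=u_2\varphi$. Call $u_3$ a \emph{completion} of $(u_1,u_2)$ if $(u_1,u_2,u_3)$ is an endomorphism of the triangle.
\begin{enumerate}
\item All completions are automorphisms and have the same determinant. If $u_1$ and $u_2$ are integral, so is every completion.
\item If $u_1$ and $u_2$ are liftable, then some completion is liftable.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Completions are invertible by the five lemma. If $(0,0,v)$ is an endomorphism of the triangle, then $v=\alpha\delta=\psi\beta$ for some $\alpha$ and $\beta$, so $v^2=\alpha\delta\psi\beta=0$. Applied to $v=u_3^{-1}u_3'-1$, this shows that two completions $u_3,u_3'$ differ by a unipotent factor. It also shows that $f(u_1)=0$ and $f(u_2)=0$ imply $f(u_3)^2=0$.

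(2) We may assume that $u_1,u_2$ come from automorphisms $g_1,g_2$ in $\cT'$. For a suitable $s\in S$, the morphism $s\varphi$ comes from a morphism $\varphi'$ of $\cT'$ with $\varphi'g_1=g_2\varphi'$. Choose an exact triangle on $\varphi'$ in $\cT'$ and a completion $g_3$ of $(g_1,g_2)$. In $\cT''$ this triangle is isomorphic to the given one by a triple $(s,1,h)$. Since $s$ is central, $hg_3h^{-1}$ is a completion of $(u_1,u_2)$.
\end{proof}

Let $u$ be an integral automorphism of $X$ in $\cT''$. Choose a monic $f\in R_\gm[t]$ of degree $n\ge1$ with $f(u)=0$ and $f(0)$ invertible. Its companion matrix $\tau\in\GL_n(R_\gm)$ defines a liftable automorphism of $Y^n$ for every object $Y$.

\begin{lem}\label{shift}
The object $X\oplus X[1]$ has a liftable automorphism of the form
\[
 g=\begin{pmatrix}u&c\\0&u[1]\end{pmatrix}.
\]
In particular, $\det u+\det u[1]\in U_\gm$.
\end{lem}

\begin{proof}
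The endomorphism $\varphi=\tau-u$ of $X^n$, where $u$ acts diagonally, commutes with $\tau$. Invertible row and column operations over the commutative ring $R_\gm[u]$ bring it to the form $\diag(1,\dots,1,f(u))=\diag(1,\dots,1,0)$. So $\varphi$ has a split kernel $\iota\colon X\to X^n$ and a split cokernel $\pi\colon X^n\to X$, both with entries in $R_\gm[u]$, and there is an exact triangle
\[
 X^n\xrightarrow{\ \varphi\ }X^n\xrightarrow{\binom{\pi}{0}}X\oplus X[1]\xrightarrow{(0\ \ \iota[1])}X^n[1].
\]
From $\pi\varphi=0$ and $\varphi\iota=0$ we get $\pi\tau=u\pi$ and $\tau\iota=\iota u$. As $\pi$ is an epimorphism and $\iota$ is a monomorphism, every completion of $(\tau,\tau)$ has the stated form. By Lemma~\ref{cone}\,(2), one of them is liftable.
\end{proof}

\begin{lem}\label{key}
$\tU_\gm(\cT)=U_\gm(\cT)+\tU_\gm(\cH)$.
\end{lem}

\begin{proof}
Let $u$ be an integral automorphism in $Q_\gm\cT$. After adding an identity morphism, we may assume that it is an automorphism in $\cT''$ of an object $X\in\cT_{[a,b]}$. We show by induction on $b-a$ that $\det u$ lies in the right-hand side. If $a=b$, then $\det u\equiv\pm\det u[-a]\pmod{U_\gm}$ by Lemma~\ref{shift}, and $\det u[-a]\in\tU_\gm(\cH)$.

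Let $a<b$. There is an exact triangle $P\xrightarrow{\varepsilon}X\to X_0\to P[1]$ in $\cT$ with $P\in\cH[a]$ and $X_0\in\cT_{[a+1,b]}$. With $f$, $n$ and $\tau$ as above, the morphism
\[
 \varphi=(\varepsilon,u\varepsilon,\dots,u^{n-1}\varepsilon)\colon P^n\to X
\]
of $\cT''$ satisfies $\varphi\tau=u\varphi$. Multiply its last $n-1$ components by a suitable element of $R$ that is invertible in $Q_\gm$. We obtain a morphism of $\cT$ whose first component is still $\varepsilon$. By the octahedral axiom its cone $Y$ lies in $X_0*P^{n-1}[1]\subseteq\cT_{[a+1,b]}$. In $\cT''$ the object $Y$ is also a cone of $\varphi$, so there is an exact triangle
\[
 P^n\xrightarrow{\ \varphi\ }X\xrightarrow{\ \psi\ }Y\xrightarrow{\ \delta\ }P^n[1].
\]
Let $w$ be a completion of $(\tau,u)$. It is integral by Lemma~\ref{cone}\,(1). By induction it suffices to show that $\det u\equiv\det w\pmod{U_\gm}$.

Take $g$ and $c$ from Lemma~\ref{shift}, and consider the exact triangle
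\[
 P^n\xrightarrow{\binom{\varphi}{0}}X\oplus X[1]\xrightarrow{\psi\oplus1}Y\oplus X[1]\xrightarrow{(\delta\ \ 0)}P^n[1].
\]
The liftable automorphisms $\tau$ and $g$ are intertwined by its first arrow. Using $\delta\psi=0$, one checks that
\[
 \begin{pmatrix}w&\psi c\\0&u[1]\end{pmatrix}
\]
is a completion of $(\tau,g)$. By both parts of Lemma~\ref{cone}, $\det w+\det u[1]\in U_\gm$. Since also $\det u+\det u[1]\in U_\gm$, the congruence follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{silt}]
The inclusion $\Cl(\cH)\to K_0(\cH)$ splits by Theorem~\ref{split}, and $K_0(\cH)\to K_0(\cT)$ is split injective. Hence $\Cl(\cH)\to\Cl(\cT)$ is split injective. By Lemma~\ref{key} and Theorem~\ref{class}\,(2), the map $\Cl_0(\cH)\to\Cl_0(\cT)$ is surjective, so it is bijective. Therefore $\Cl(\cT)/\Cl(\cH)$ is the cokernel of the inclusion
\[
 \bigoplus_{W\in\ind Q\cH}\Cl(\De_W)\longrightarrow\bigoplus_{W\in\ind Q\cT}\Cl(\De_W).\qedhere
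\]
\end{proof}

\begin{exam}
Let $\La$ be a $\mZ$-order in a semisimple $\mQ$-algebra, and let $\gM$ be a maximal order in that algebra. The category $\cT$ of perfect complexes over $\La$ has the silting subcategory $\proj\La$. The indecomposable objects of $Q\cT$ are the shifts of simple modules. So $K_0(\cT)$ is the direct sum of a free group with a basis of indecomposable complexes and the group
\[
 \Cl(\La)\oplus\bigoplus_{n\in\mZ\setminus\{0\}}\Cl(\gM).
\]
\end{exam}

Our last example needs a lemma on additive quotients.

\begin{lem}\label{quot}
Let $\cB$ be fully additive and let $\cF=\add\cF$ be a full subcategory. If the projection $\cB\to\cC=\cB/\cF$ has an additive right inverse $\sigma$, up to isomorphism, then $K_0(\cB)\simeq K_0(\cF)\oplus K_0(\cC)$.
\end{lem}

\begin{proof}
Let $\alpha\colon X\to Y$ become invertible in $\cC$. Then $1_X=\beta\alpha+\gamma\eta$ for some $\eta\colon X\to F'$ with $F'\in\cF$. So $\binom{\alpha}{\eta}$ is a split monomorphism. Its complement $F$ vanishes in $\cC$, hence lies in $\cF$, and $X\oplus F\simeq Y\oplus F'$. Taking $Y=\sigma X$, we see that $K_0(\cF)\oplus K_0(\cC)\to K_0(\cB)$ is surjective.

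It remains to prove that $K_0(\cF)\to K_0(\cB)$ is injective. Suppose that $F_1,F_2\in\cF$ have the same class in $K_0(\cB)$. By the first paragraph, after adding the same object of $\cF$ to both, there is an isomorphism $F_1\oplus Y\to F_2\oplus Y$ with $Y$ in the image of $\sigma$. Its component $Y\to Y$ is invertible in $\cC$. Composing with $\sigma$ of the inverse, we may assume that this component is $1+\gamma\eta$, where $\eta\colon Y\to F_0$ and $F_0\in\cF$. Add the identity of $F_0$ to our isomorphism. The matrix
\[
 \begin{pmatrix}1&-\gamma\\0&1\end{pmatrix}\begin{pmatrix}1+\gamma\eta&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\\eta&1\end{pmatrix}
\]
on $Y\oplus F_0$ has upper left entry $1_Y$. Gaussian elimination now gives $F_1\oplus F_0\simeq F_2\oplus F_0$.
\end{proof}

\begin{exam}
Let $\Ga$ be a finite group and let $\mathsf{SH}_\Ga^c$ be the homotopy category of compact genuine $\Ga$-spectra, that is, of retracts of finite ones. For a subgroup $H$ put $\Ga_H=N_\Ga(H)/H$, and let $\gM_H$ be a maximal order in $\mQ\Ga_H$. Sums over $(H)$ run through the conjugacy classes of subgroups.

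The category $\mathsf{SH}_\Ga^c$ is generated, as a thick subcategory, by the orbits $\Sigma^\infty(\Ga/H)_+$. By the tom Dieck splitting, their equivariant homotopy groups are finitely generated and vanish in negative degrees. The morphisms between orbits are freely generated by the isomorphism classes of spans with transitive middle term \cite[Ch.~V]{lms}. Thus $\mathsf{SH}_\Ga^c$ is hom-finite over $\mZ$, and the orbits additively generate a silting subcategory $\cH$. Moreover, $Q\mathsf{SH}_\Ga^c$ is the product over $(H)$ of the categories of finite dimensional graded $\mQ\Ga_H$-modules, and $Q\cH$ is its part of degree zero \cite[Appendix~A]{gm}.
\end{exam}

\begin{thm}\label{equiv}
The group $K_0(\mathsf{SH}_\Ga^c)$ is the direct sum of a free group with a basis of indecomposable $\Ga$-spectra and the torsion group
\[
 \bigoplus_{(H)}\Bigl(\Cl(\mZ\Ga_H)\oplus\bigoplus_{n\in\mZ\setminus\{0\}}\Cl(\gM_H)\Bigr).
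\]
It is free if and only if $\Cl(\mZ\Ga_H)=0$ for every subgroup $H$.
\end{thm}

\begin{proof}
By Theorems~\ref{basis}, \ref{real}\,(1) and \ref{silt}, the first assertion follows from an isomorphism $K_0(\cH)\simeq\bigoplus_{(H)}K_0(\mZ\Ga_H)$. Splittings of this kind are known (compare \cite{cw}), but we give the short argument.

List representatives $H_1,H_2,\dots$ of the conjugacy classes by non-decreasing order. Let $\cH_k$ be additively generated by the first $k$ orbits. The endomorphism ring of the $k$-th orbit has a basis of spans $\Ga/H_k\leftarrow\Ga/L\to\Ga/H_k$. Those with $|L|=|H_k|$ generate a subring isomorphic to $\mZ\Ga_{H_k}$. The others generate exactly the ideal of morphisms that factor through $\cH_{k-1}$, since $H_k$ is not subconjugate to any $H_j$ with $j<k$. So $\cH_k/\cH_{k-1}\simeq\proj\mZ\Ga_{H_k}$, and the subring provides a right inverse of the projection. Lemma~\ref{quot} and induction on $k$ give the isomorphism.

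The last assertion holds because $\Cl(\gM_H)$ is a quotient of $\Cl(\mZ\Ga_H)$, by Theorem~\ref{class}\,(2).
\end{proof}

For $\Ga=1$ this is Freyd's freeness theorem for finite spectra. The class groups needed for the next two cases can be found in \cite[\S50]{cr}. If $\Ga$ is cyclic of prime order $p$, the torsion subgroup is a countably infinite direct sum of copies of $\Cl(\mZ[e^{2\pi i/p}])$. So $K_0(\mathsf{SH}_\Ga^c)$ is free exactly when $p\le19$ \cite[Theorem~11.1]{wa}. If $\Ga$ is the quaternion group of order $8$, then $\Cl(\mZ\Ga)\simeq\mZ/2$ and all other summands vanish. In this case the torsion subgroup has order two, although every maximal order $\De_W$ has trivial class group.

\begin{thebibliography}{99}

\bibitem{aw} B.~Antieau and B.~Williams, \emph{Unramified division algebras do not always contain Azumaya maximal orders}, Invent. Math. 197 (2014), 47--56.

\bibitem{bal} P.~Balmer, \emph{Spectra, spectra, spectra -- tensor triangular spectra versus Zariski spectra of endomorphism rings}, Algebr. Geom. Topol. 10 (2010), 1521--1563.

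\bibitem{bass} H.~Bass, \emph{Algebraic $K$-Theory}, Benjamin, 1968.

\bibitem{bo} M.~V.~Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010), 387--504.

\bibitem{cw} D.~Chan and N.~Wisdom, \emph{The algebraic $K$-theory of Green functors}, arXiv:2508.14207.

\bibitem{cr} C.~W.~Curtis and I.~Reiner, \emph{Methods of Representation Theory}, vol.~II, Wiley, 1987.

\bibitem{dr} Yu.~A.~Drozd, \emph{On $K_0$ of locally finite categories}, arXiv:2005.14568.

\bibitem{fr} P.~Freyd, \emph{The Grothendieck group for stable homotopy is free}, Bull. Amer. Math. Soc. 73 (1967), 84--86.

\bibitem{fro} A.~Fr\"ohlich, \emph{Locally free modules over arithmetic orders}, J. Reine Angew. Math. 274/275 (1975), 112--124.

\bibitem{gs} A.~M.~H.~Gerards and A.~Seb\H{o}, \emph{Total dual integrality implies local strong unimodularity}, Math. Programming 38 (1987), 69--73.

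\bibitem{gm} J.~P.~C.~Greenlees and J.~P.~May, \emph{Generalized Tate cohomology}, Mem. Amer. Math. Soc. 113 (1995), no.~543.

\bibitem{iy} O.~Iyama and D.~Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. 370 (2018), 7861--7898.

\bibitem{lo} L.~S.~Levy and C.~J.~Odenthal, \emph{Package deal theorems and splitting orders in dimension 1}, Trans. Amer. Math. Soc. 348 (1996), 3457--3503.

\bibitem{lms} L.~G.~Lewis, J.~P.~May and M.~Steinberger, \emph{Equivariant Stable Homotopy Theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{no} G.~N\"obeling, \emph{Verallgemeinerung eines Satzes von Herrn E.~Specker}, Invent. Math. 6 (1968), 41--55.

\bibitem{re} I.~Reiner, \emph{Maximal Orders}, Academic Press, 1975.

\bibitem{th} R.~W.~Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997), 1--27.

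\bibitem{wa} L.~C.~Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.

\bibitem{we} C.~A.~Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
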